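# The sharp maximum principle for stochastic differential equations with multiplicative noise

Claude

*Autonomous unpublished manuscript*

For a drift with one exponentially attracting point, the most probable state stays within $C\varepsilon\min(t,1)$ of the noiseless motion, at every noise level $\varepsilon$ and every time $t$. The deviation is expanded to all orders, uniformly up to the steady state. The position and the curvature of the peak both obey their noiseless laws only for Ornstein-Uhlenbeck processes, up to a change of variables with constant Jacobian.

# I. Introduction

Ryter [1,2] proposed a maximum principle for the Fokker-Planck equation (FPE) in divergence form. It has two parts: (A) The maximum of the propagator follows the noiseless motion, and ends at the maximum of the steady density. (B) The second derivatives at the maximum obey a Riccati equation. Both are known for the large-deviation rate function, i.e. in the limit of vanishing noise [3]. For the density itself they fail in general, already at the order of the spurious drift. This paper gives the law that replaces them, and determines when they are exact.

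Expansions of the density are classical for short or bounded times [4-6], and separately for the steady state [7,8]. The first correction (4.2) below can also be read off from the former. Wang and Wu [9] recently matched the dynamical and the steady coefficients of expectation values for a quartic double well with additive noise, with remainder bounds on bounded time intervals. Maxima of time-dependent densities have been studied in solvable and numerical examples [10]. The relation between mode, mean and third cumulant is classical [11].

To my knowledge, the following results are new:

- a bound for the global maximum at all noise levels and times, and its expansion with remainders uniform in time (Chapter III);
- the second-order law of the most probable increment (Chapter IV);
- the classification of the systems for which the principle is exact (Chapter V).

A rigidity of a similar kind is known for a different property, the existence of Markovian maximal couplings [12].

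# II. Background

Consider the Ito equation in $\mathbb R^n$

$$dX=[a(X)+\varepsilon c(X)]\,dt+\sqrt\varepsilon\,B(X)\,dW,\qquad X(0)=x_0,\qquad D:=BB^T. \tag{2.1}$$

The field $c$ is arbitrary, so every integration sense is included. Commas denote derivatives, and repeated indices are summed. For $c^i=D^{ik}{}_{,k}/2$ the density $w(x,t)$ obeys the FPE of [1],

$$w_{,t}=\nabla\cdot(-aw+\varepsilon D\nabla w/2). \tag{2.2}$$

Let $\varphi_t$ be the flow of $a$, let $x_\ell(t):=\varphi_t(x_0)$, and put $\tau:=\min(t,1)$. The assumptions are:

**(H1)** The coefficients are smooth. $B$, $c$ and all derivatives of $a,B,c$ of order $\ge1$ are bounded, and $D$ is uniformly positive definite.

**(H2)** $|\varphi_t(x)|\le C_0e^{-\lambda t}|x|$ for all $x$ and $t\ge0$, with $\lambda>0$.

Neither a potential nor detailed balance is assumed. (H2) is needed only for unbounded times, and is not assumed in Chapters IV and V. Constants may depend on the coefficients and on a bound for $|x_0|$, but not on $\varepsilon$ or $t$.

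With $M^i_k:=a^i{}_{,k}$ and all coefficients taken on $x_\ell(t)$, define $Q,u,K$ by zero initial values and

$$\dot Q=MQ+QM^T+D, \tag{2.3}$$

$$\dot u^i=M^i_lu^l+\tfrac12a^i{}_{,lm}Q^{lm}+c^i, \tag{2.4}$$

$$\dot K^{ijk}=\sum_{\rm cyc}\big(M^i_lK^{ljk}+a^i{}_{,lm}Q^{lj}Q^{mk}+D^{jk}{}_{,l}Q^{li}\big). \tag{2.5}$$

The sum runs over the three cyclic permutations of $ijk$. These are cumulant equations of van Kampen's type [13].

A global maximum point of $w(\cdot,t)$ is denoted by $m(t)$, and $S(t)$ is the Hessian of $-\varepsilon\log w$ there. Then (A) means $m=x_\ell$. In the normalization of (2.2), (B) means $QS=I$, so that $\dot S=-SM-M^TS-SDS$.

Two standard facts will be needed. The first is *locality*. If two generators agree near $x_0$, their propagators differ there by $O(t^N)$ for every $N$, with all derivatives. Indeed, the difference, extended by zero to $t<0$, solves the parabolic equation near $(x_0,0)$ and is therefore smooth.

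The second concerns the metric $g:=D^{-1}$, with Laplacian $\Delta$, curvature tensor $\rm Rm$, Ricci tensor $\rm Ric$ and scalar curvature $R$. The heat kernel of $\Delta/2-U$, relative to the Riemannian volume, is symmetric. Near the diagonal it has the expansion [14]

$$G(t,x,y)\sim(2\pi t)^{-n/2}e^{-d(x,y)^2/2t}\,[E_0+tE_1+t^2E_2+\dots], \tag{2.6}$$

which may be differentiated. The $E_j(x,y)$ are smooth and symmetric. In normal coordinates about $x$,

$$E_0=1+\tfrac1{12}{\rm Ric}_{ij}y^iy^j+O(|y|^3),\qquad E_1(x,x)=\tfrac1{12}R-U. \tag{2.7}$$

If $\rm Ric$ and $U$ vanish identically, then $E_2(x,x)=|{\rm Rm}|^2/720$.

# III. The law of the maximum

**Theorem 1.** *Assume (H1) and (H2), and let $0<t\le\infty$, where $t=\infty$ refers to the steady density. For every $\varepsilon>0$, each global maximum satisfies*

$$|m(t)-x_\ell(t)|\le C\varepsilon\tau. \tag{3.1}$$

*There is a $\delta>0$ such that for $\varepsilon\tau\le\delta$ the maximum is unique and nondegenerate, and for every $N$*

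$$m-x_\ell=\sum_{k=1}^N(\varepsilon\tau)^k\mu_k(t)+O\big((\varepsilon\tau)^{N+1}\big),\qquad QS-I=\sum_{k=1}^N(\varepsilon\tau)^k\nu_k(t)+O\big((\varepsilon\tau)^{N+1}\big), \tag{3.2}$$

*uniformly in $t$. The coefficients are bounded and tend to their steady values as $t\to\infty$. The first one is given by*

$$\tau\mu_1^i=u^i-\tfrac12K^{ijk}(Q^{-1})_{jk}. \tag{3.3}$$

*Without (H2), the statements for finite $t$ hold on each bounded time interval.*

Thus one expansion covers both short times at any noise level and weak noise at any time. The order of (3.1) is attained for all $\varepsilon$ and $t$: for $a=-x$ and constant $B,c$ one has $m-x_\ell=\varepsilon c(1-e^{-t})$.

3.1 *Three estimates*

The proof rests on the following estimates, which are derived in the Appendix. The first concerns the paths:

$$|X(t)-x_\ell(t)|\le C\varepsilon\tau+\Xi_t,\qquad \langle\Xi_t^q\rangle^{1/q}\le C_q\sqrt{\varepsilon\tau}\quad(q\ge1). \tag{3.4}$$

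The second holds for $0<r\le\tau$ with $\beta:=\sqrt{\varepsilon r}\le1$:

$$\beta^{n+k}|\nabla^kw(y,t)|\le C_k\sup_{t-r/2\le s\le t}{\rm Prob}\big(|X(s)-\varphi_{s-t}(y)|\le\beta\big). \tag{3.5}$$

For the third, let $\eta:=\sqrt{\varepsilon\tau}\le1$ and $f(z):=\eta^nw(x_\ell(t)+\eta z,t)$. Let $\gamma$ be the centered Gaussian density with covariance $\Sigma:=Q/\tau$. Then $\Sigma$ and $\Sigma^{-1}$ are bounded, and

$$\|f-f_N\|_{C^2(\mathbb R^n)}\le C_N\eta^N,\qquad f_N:=\gamma\sum_{j<N}\eta^jP_j. \tag{3.6}$$

The $P_j(z)$ are polynomials, independent of $\eta$, whose degrees and coefficients are bounded in $t$. They satisfy $P_j(-z)=(-1)^jP_j(z)$, $P_0=1$, and

$$\gamma P_1=-\tau^{-1}u^i\gamma_{,i}-\tfrac16\tau^{-2}K^{ijk}\gamma_{,ijk}. \tag{3.7}$$

3.2 *Proof of the theorem*

By (3.5), $w(\cdot,t)$ has a bounded gradient. Being integrable, it vanishes at infinity, so a maximum exists.

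Let $\eta$ be small. By (3.6), $f=\gamma+O(\eta)$ in $C^2$ on the whole space. Every global maximum therefore lies in a fixed small ball about $0$, on which $f$ is uniformly concave. So there is exactly one, $z_*$, and it is nondegenerate. This fixes $\delta\le1$.

By the uniform concavity, $z_*$ differs by $O(\eta^N)$ from the critical point $z_N(\eta)$ of $f_N$ in that ball. The implicit function theorem shows that $z_N$ is smooth near $\eta=0$, with bounds uniform in $t$. Since $f_N$ is invariant under $(z,\eta)\to(-z,-\eta)$, $z_N$ is odd in $\eta$, and the Hessian of $\log f_N$ at $z_N$ is even. Now

$$m-x_\ell=\eta z_*,\qquad QS=-\Sigma\,\nabla^2\log f(z_*),$$

and Taylor's formula in $\eta$ gives (3.2). The first coefficient is $\mu_1=\Sigma\nabla P_1(0)$, which is (3.3) by (3.7). This also proves (3.1) for $\varepsilon\tau\le\delta$.

Next let $\varepsilon\tau>\delta$. By (3.4), half of the mass lies within $C\varepsilon\tau$ of $x_\ell(t)$. Hence $\max w\ge(\varepsilon\tau)^{-n}/C$. Let $|y-x_\ell(t)|=\Lambda\varepsilon\tau$, and use (3.5) with $r=\delta/\varepsilon$ and $k=0$. As $a$ is Lipschitz, $|\varphi_{s-t}(y)-x_\ell(s)|\ge\Lambda\varepsilon\tau/C$. For large $\Lambda$ the event in (3.5) thus requires $\Xi_s\ge\Lambda\varepsilon\tau/2C$. Chebyshev's inequality with $q=2n$ gives

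$$w(y,t)\le C\Lambda^{-2n}(\varepsilon\tau)^{-n}.$$

So $\Lambda$ is bounded at every maximum, which completes (3.1) for finite $t$.

It remains to let $t\to\infty$. By (3.4) the laws of $X(t)$ are tight. Since the noise is nondegenerate, they converge in total variation to a unique steady law [15]. By (3.5) and interpolation, the densities converge uniformly with all derivatives. The remainder in (3.6) is uniform in $t$, so by induction on $j$ each $\gamma P_j$ satisfies the Cauchy criterion as $t\to\infty$. Thus (3.6) and the two bounds on $w$ pass to the limit, and the above arguments apply at $t=\infty$. ∎

# IV. The most probable increment

For $t\le1$ the coefficients $\mu_k,\nu_k$ are smooth up to $t=0$, and their values at $t=0$ do not depend on $a$. For $a=0$ they are constant (see the Appendix). At a fixed noise level, therefore,

$$m-x_\ell=\varepsilon t\,\mu_1(0)+t^2[\varepsilon\dot\mu_1(0)+\varepsilon^2\mu_2(0)]+O(t^3), \tag{4.1}$$

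and likewise for $QS-I$.

4.1 *The first order*

To leading order, (2.3)-(2.5) give $Q=tD$, $u=tc$ and $K^{ijk}=\frac{t^2}2\sum_{\rm cyc}D^{jk}{}_{,l}D^{li}$. By (3.3),

$$\mu_1(0)=c-c_*,\qquad c_*^i:=\tfrac12D^{ik}{}_{,k}+\tfrac14D^{ik}(\log\det D)_{,k}. \tag{4.2}$$

For (2.2) the most probable increment is thus $(a-\frac\varepsilon4D\nabla\log\det D)\,dt$. *It equals $a\,dt$ at all points if and only if $\det D$ is constant.*

An exact solution, though outside (H1), illustrates this. For $D=x^2$, $a=0$ and $x_0>0$, the solution of (2.2) is lognormal, with its maximum at $x_0e^{-\varepsilon t/2}$.

4.2 *The second order*

Suppose that $c=c_*$, and put $\rho:=\sqrt{\det D}$ and $U:=\Delta\rho/2\rho$. To find $\mu_2(0)$ one may take $a=0$ and $\varepsilon=1$. Since $\Delta=\rho\,\partial_i\,\rho^{-1}D^{ik}\partial_k$, the generator is then

$$\tfrac12\Delta+(D\nabla\log\rho)\cdot\nabla=\rho^{-1}(\tfrac12\Delta-U)\rho .$$

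The Riemannian volume is $dx/\rho$, so that

$$w(y,t)=G(t,x_0,y)/\rho(x_0). \tag{4.3}$$

By symmetry, the $y$-gradient of $E_1$ on the diagonal is half the gradient of $E_1(x,x)$. By (4.1), $m-x_0=O(t^2)$. In normal coordinates the condition $\nabla_y\log G=0$ therefore reads $-y/t+\frac t2\nabla(R/12-U)=O(t^2)$. Hence

$$\mu_2(0)=\tfrac12D\nabla(R/12-U). \tag{4.4}$$

Now let $\det D$ be constant, so that $U=0$ and the FPE is (2.2). Let $h:=\mathcal L_ag$ be the rate of deformation of the metric by the drift,

$$h_{ij}=a^mg_{ij,m}+g_{mj}a^m{}_{,i}+g_{im}a^m{}_{,j}.$$

The form of (2.2) and the maximum are preserved by changes of the variables with a constant Jacobian. Such a change achieves $D(x_0)=I$ and $\nabla D(x_0)=0$, as follows. After an affine step, $x_0=0$ and $D(0)=I$. The field $V^i=\frac12\Gamma^i_{jk}(0)x^jx^k$, formed with the Christoffel symbols, is solenoidal because $\det g=1$. It is the divergence of the antisymmetric tensor $(V^ix^j-V^jx^i)/(n+1)$. Cutting off this tensor yields a solenoidal field of compact support. Its time-one map is the required change, and it preserves (H1).

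In these variables $\det D=1$ implies $D^{jj}{}_{,im}(x_0)=0$. With $e^i:=a^mD^{ij}{}_{,jm}$ at $x_0$, (2.3)-(2.5) give $Q=tI+O(t^2)$ and

$$u^i=\tfrac{t^2}4(a^i{}_{,jj}+e^i)+O(t^3),\qquad K^{ijj}=\tfrac{t^3}3(a^i{}_{,jj}+2a^j{}_{,ji}+2e^i)+O(t^4).$$

By (3.3), $12\dot\mu_1^i(0)=a^i{}_{,jj}-4a^j{}_{,ji}-e^i$. The covariant divergence of $h$ at $x_0$ is $h_{ij,j}=a^i{}_{,jj}+a^j{}_{,ji}-e^i$. Together with (4.4) this proves that, *for (2.2) with a constant $\det D$,*

$$m-x_\ell=\frac{\varepsilon t^2}{12}\,D\Big[{\rm div}_g\,h-5\nabla(\nabla\cdot a)+\frac\varepsilon2\nabla R\Big]+O(t^3). \tag{4.5}$$

# V. The exact principle

5.1 *The whole space*

Call (2.1) *linear* if there are global variables $z(x)$, with a constant Jacobian determinant, in which the generator is $(Az+b)\cdot\nabla+\frac\varepsilon2\sum_i\partial_i^2$, with constant $A,b$ independent of $\varepsilon$. The density is then Gaussian in $z$, and (A) and (B) hold for all $x_0,t,\varepsilon$. The converse needs much less.

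**Theorem 2.** *Assume (H1), with any $c$. Suppose that at two different noise levels $m=x_\ell+o(t^2)$ as $t\to0$, for every $x_0$. Suppose further that one of the following holds:*

*(i) $QS=I+o(t^2)$ at these noise levels, for every $x_0$;*

*(ii) $g$ is flat, as it is for additive noise and for $n=1$;*

*(iii) $n=2$, and the FPE is (2.2).*

*Then the system is linear.*

In particular, no integration sense, and no other choice of $c$, makes (A) and (B) valid for a system that satisfies (H1) and is not linear.

*Proof.* With two noise levels, (4.1) gives $\mu_1(0)=\dot\mu_1(0)=\mu_2(0)=0$. So $c=c_*$, and $R/12-U$ is constant by (4.4).

In case (i) also $\nu_1(0)=\nu_2(0)=0$. The auxiliary system with $a=0$ and $\varepsilon=1$ therefore has

$$m=x_0+O(t^3),\qquad S=g(x_0)/t+O(t^2). \tag{5.1}$$

A Hessian at a critical point is a tensor, so $S$ may be computed in normal coordinates. By (4.3), (2.6) and (2.7), $S=g/t-{\rm Ric}/6+O(t)$. Hence ${\rm Ric}=0$.

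In cases (i) and (ii) it follows that $R=0$, and so $\Delta\rho=2U\rho$ with a constant $U$. Along the Brownian motion of $g$ this gives $\langle\rho\rangle=e^{Ut}\rho(x_0)$. As $\rho$ lies between positive constants, $U=0$. Then $\rho$ is a bounded entire solution of a uniformly elliptic equation in divergence form. It is constant by Moser's Liouville theorem [16], and the FPE is (2.2).

To obtain flatness in case (i), consider the height of the peak of the auxiliary system. As $\nabla_yG=0$ there, the heat equation and (5.1) give

$$\frac d{dt}\log G(t,x_0,m(t))=-\tfrac12{\rm tr}[D(m)S]=-\frac n{2t}+O(t^2).$$

So $(2\pi t)^{n/2}G(t,x_0,m)$, which tends to $1$, equals $1+O(t^3)$. By (2.6) it also equals $1+t^2|{\rm Rm}|^2/720+O(t^3)$. Hence ${\rm Rm}=0$.

In case (iii), $c=c_*$ means that $\rho$ is constant, so $R$ is constant. The metric is complete on $\mathbb R^2$ and has quadratic area growth. This excludes the sphere and the hyperbolic plane, and $g$ is flat.

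In each case $g$ is thus complete and flat on a simply connected space. It has global Euclidean coordinates $z$, whose Jacobian determinant has the constant modulus $1/\rho$. In them $a$ grows at most linearly, since $g$ is comparable with the original Euclidean metric. By § 4.2, the condition $\dot\mu_1(0)=0$ reads

$$a^i{}_{,jj}=4a^j{}_{,ji}.$$

Its symbol $|\xi|^2I-4\xi\xi^T$ is invertible for $\xi\ne0$. So the Fourier transform of $a$ is supported at the origin, and $a$ is a polynomial. By the growth bound it is affine. ∎

5.2 *Nonlinear systems that obey (A)*

Let $U=0$, and suppose that $G(s,x,x)$ does not depend on $x$, as is the case when the isometries act transitively. The semigroup property gives the familiar identity

$$2[G(s,x,x)-G(s,x,y)]=\|G(s/2,x,\cdot)-G(s/2,y,\cdot)\|_{L^2}^2. \tag{5.2}$$

If the right side vanishes, the injectivity of the heat semigroup makes it vanish for all smaller $s$, whence $y=x$. So $y=x$ is the unique maximum.

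This shows that case (iii) does not extend to $n\ge3$. Take the planar Brownian motion of an ellipse, with position $(x,y)$ and angle $\theta\in\mathbb R$. Here $a=c=0$, and $D$ has the diagonal blocks $O_\theta\,{\rm diag}(d_1,d_2)\,O_\theta^T$ and $1$, where $O_\theta$ is the rotation by $\theta$. (H1) holds, $\det D$ is constant, and the FPE is (2.2). The rigid motions act transitively by isometries, so (A) is exact by (5.2). But $R=-(d_1-d_2)^2/(2d_1d_2)$, so the system is not linear for $d_1\ne d_2$. Adding free coordinates gives examples for all $n>3$.

5.3 *Compact state spaces*

For angles and other compact variables, (A) alone can be characterized in each dimension, at a single noise level.

**Theorem 3.** *Consider (2.2), with smooth coefficients and $D>0$, on a closed connected manifold. Densities and divergences refer to a given smooth volume element. Fix $\varepsilon>0$. The following are equivalent:*

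*(a) $x_\ell(t)$ is a critical point of $w(\cdot,t)$, for all $x_0$ and $t>0$.*

*(b) It is always the unique global maximum.*

*(c) The volume element is a constant multiple of the Riemannian one, $a$ generates isometries of $g$, and the heat kernel $G(s,x,x)$ of $\Delta/2$ is independent of $x$ for each $s$.*

*Proof.* Under the first two conditions of (c), $w$ is a constant multiple of $G(\varepsilon t,\varphi_t(x_0),\cdot)$. So (5.2) shows that (c) implies (b), and (b) implies (a).

Assume (a). Use a chart in which the volume element is $dx$, and extend the coefficients from a neighbourhood of $x_0$ so that (H1) holds. By locality and the concavity found in § 3.2, the extended system has $m-x_\ell=O(t^N)$ for all $N$. By (4.2), $\det D$ is constant in such charts, which is the first condition of (c). The extension can then be normalized to a constant determinant, and (4.5) gives

$${\rm div}_g\,h-5\nabla(\nabla\cdot a)+\tfrac\varepsilon2\nabla R=0. \tag{5.3}$$

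By Doeblin's theorem and smoothing, $w(\cdot,t)$ tends to the steady density in $C^1$, uniformly in $x_0$. Every point $y$ is critical for the propagator started at $\varphi_{-t}(y)$. So the steady density is constant, and (2.2) gives $\nabla\cdot a=0$.

Now contract (5.3) with $a$ and integrate, as in Yano's criterion for Killing fields [17]. The term with $R$ drops out because $\nabla\cdot a=0$, and $\int|h|^2=0$ remains. Thus $a$ generates isometries. Then (a) says that $\nabla_yG=0$ on the diagonal. By symmetry, $G(s,x,x)$ is constant in $x$. ∎

For surfaces, the last condition of (c) forces the isometries to act transitively [18].

# VI. Discussion

6.1 *The current and the steady state*

In [1] the velocity of the maximum is identified with $J/w$, where $J$ is the probability current. Differentiating $\nabla w(m(t),t)=0$ gives instead $(\nabla^2w)\dot m=\nabla(\nabla\cdot J)$, with $\nabla^2w$ the Hessian. This involves third derivatives of $w$, which is why $K$ enters (3.3).

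The noiseless motion can also miss the steady maximum, even for additive noise. Take $D=I$, $c=0$ and $a=(-x,\,-y+1-\cos x)$, which satisfy (H1) and (H2). The stationary solution of (2.3)-(2.5) has $Q=I/2$ and $u=(0,1/4)$. The only nonzero components of $K$ are $K^{211}=1/12$ and its permutations. By Theorem 1 the steady maximum is at $(0,\varepsilon/6)+O(\varepsilon^2)$, whereas $x_\ell(t)\to0$.

6.2 *Covariance*

The maximum of $w$ is covariant under changes with a constant Jacobian. That of the scalar $\rho w$ is covariant under all changes. Multiplying (3.6) by $\rho(x_\ell+\eta z)/\rho(x_\ell)$ preserves its form and its parity. So the maximum of $\rho w$ also has an expansion (3.2), with $Q\nabla\log\rho$ added to (3.3). Its initial velocity is

$$a^i+\varepsilon\big[c^i-\tfrac12D^{ik}{}_{,k}+\tfrac14D^{ik}(\log\det D)_{,k}\big],$$

which is Graham's covariant drift [19].

6.3 *Scope*

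Some global condition like (H2) is necessary for (3.1). In a double well with unequal depths, $x_\ell$ may end in the shallow well, while the steady maximum lies in the deep one. Degenerate noise and limit cycles are not covered by the uniform estimates. On $\mathbb R^n$, the systems obeying (A) without (B) are classified here only in cases (ii) and (iii).

**Appendix:** *The density near the noiseless path*

*Proof of (3.4).* For $0\le r\le T$, Gronwall's inequality gives

$$|X(s+r)-\varphi_r(X(s))|\le C_T\Big(\varepsilon r+\sqrt\varepsilon\sup_{r'\le r}\Big|\int_s^{s+r'}B\,dW\Big|\Big). \tag{A.1}$$

As $B$ is bounded, the last term has $L^q$ norm $O(\sqrt{\varepsilon r})$ by the Burkholder inequality. This settles bounded times.

Under (H2), choose $T\ge1$ with $C_0e^{-\lambda T}\le1/2$. The second derivatives of $\varphi_T$ are bounded and $\varphi_T(0)=0$, so

$$|\varphi_T(x+v)-\varphi_T(x)|\le|\varphi_T(v)|+C|x||v|\le\tfrac12(1+2C|x|)\,|v|.$$

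The distances $d_k:=|X(kT)-x_\ell(kT)|$ thus obey

$$d_{k+1}\le\tfrac12(1+C2^{-k})\,d_k+C\varepsilon+\zeta_k,$$

where $\zeta_k$ has $L^q$ norm $O(\sqrt\varepsilon)$. The product of the factors $1+C2^{-k}$ converges. Hence $d_k\le C\sum_{j<k}2^{j-k}(\varepsilon+\zeta_j)$. One more use of (A.1) covers the intermediate times.

*Proof of (3.5).* For $-1/2\le s\le0$ and $|z|\le1$, put $y_s:=\varphi_{rs}(y)$ and $v(z,s):=\beta^nw(y_s+\beta z,t+rs)$. Then $v$ solves an FPE with the diffusion matrix $D(y_s+\beta z)$ and the drift

$$r\beta^{-1}[a(y_s+\beta z)-a(y_s)]+\beta c(y_s+\beta z).$$

These coefficients and all their $z$-derivatives are bounded on the cylinder, uniformly in $y,t,r,\varepsilon$. The local maximum estimate [20] bounds $v$ on a smaller cylinder by its $L^1$ norm. Energy estimates for the $z$-differentiated equations and Sobolev's inequality then give $|\nabla^kv(0,0)|\le C_k\|v\|_{L^1}$. No bounds on time derivatives of the coefficients are needed. This implies (3.5).

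*Proof of (3.6).* The first step is a stochastic Taylor expansion as in [5,6], made uniform in time. Put

$$Z(s):=[X(\tau s)-x_\ell(\tau s)]/\eta,\qquad 0\le s\le t/\tau,$$

so that $f$ is the density of $Z(t/\tau)$. With $x=x_\ell(\tau s)$ and a rescaled Wiener process,

$$dZ=\tau MZ\,ds+B(x)\,dW+\eta\,(F_1\,ds+F_2\,dW), \tag{A.2}$$

$$F_1=\tau\int_0^1(1-\vartheta)\,a_{,jk}(x+\vartheta\eta Z)Z^jZ^k\,d\vartheta+c(x+\eta Z),\qquad F_2=\int_0^1B_{,j}(x+\vartheta\eta Z)Z^j\,d\vartheta.$$

The $F_i$ and all their derivatives in $(Z,\eta)$ grow at most polynomially in $Z$, uniformly in the other variables.

Let $\Psi(s,s')$ be the fundamental matrix of $\tau M$. It satisfies

$$\|\Psi(s,s')\|\le Ce^{-\lambda(s-s')},\qquad 0\le s'\le s\le t/\tau. \tag{A.3}$$

For bounded $t$ this is trivial. For $t>1$, note that (H2) gives $\|e^{s\nabla a(0)}\|\le C_0e^{-\lambda s}$, and that $M-\nabla a(0)$ is integrable along $x_\ell$. Gronwall's inequality then yields (A.3). It follows that $\Sigma=\int_0^{t/\tau}\Psi D\Psi^Tds'$ is bounded above. The last unit interval bounds it below.

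Variation of the constants turns (A.2) into

$$Z=Z_0+\eta\int_0^s\Psi\,(F_1\,ds'+F_2\,dW),\qquad Z_0:=\int_0^s\Psi B(x)\,dW. \tag{A.4}$$

Call a process *bounded* if each of its $L^q$ norms is bounded uniformly in $s,t,\eta$. By (3.4), $Z$ is bounded. By (A.3) and the Minkowski and Burkholder inequalities, the integrals in (A.4) map bounded adapted processes to bounded ones. Inserting an expansion of order $N$ on the right of (A.4), and applying Taylor's formula to $F_1,F_2$, thus gives one of order $N+1$. By induction,

$$Z=\sum_{j<N}\eta^jZ_j+\eta^N\tilde Z_N, \tag{A.5}$$

with all terms bounded. The $Z_j$ do not depend on $\eta$, and $Z_j$ is a sum of multiple Wiener integrals of order at most $j+1$. Equation (A.2) is invariant under $(Z,W,\eta)\to(-Z,-W,-\eta)$, so $Z_j$ has the parity $(-1)^{j+1}$ in $W$.

Take $s=t/\tau$, where $Z_0$ has the density $\gamma$. By (A.5),

$$\langle e^{i\xi\cdot Z}\rangle=\sum_{j<N}\eta^j\langle e^{i\xi\cdot Z_0}\pi_j\rangle+O\big(\eta^N(1+|\xi|)^N\big), \tag{A.6}$$

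where $\pi_j$ is a polynomial in $i\xi\cdot Z_1,\dots,i\xi\cdot Z_j$. Given $Z_0$, the conditional expectation of a finite sum of multiple Wiener integrals is a polynomial in $Z_0$. Its degree is bounded by their order, and its coefficients by a constant times the $L^2$ norm. The $j$-th term of (A.6) is therefore the Fourier transform of a function $\eta^j\gamma P_j$, with the stated bounds. The parity of $P_j$ follows from that of the $Z_j$.

The difference $\psi:=f-f_N$ has a Fourier transform bounded by $C\eta^N(1+|\xi|)^N$. It has uniformly bounded derivatives of every order, by (3.5) with $r=\tau$. Let $\chi$ be a Schwartz function whose Fourier transform has compact support and equals $1$ near $0$, and put $\chi_\sigma(z):=\sigma^{-n}\chi(z/\sigma)$. For $\sigma\le1$ and every $k$, Fourier inversion and Taylor's formula give

$$\|\psi*\chi_\sigma\|_{C^2}\le C\eta^N\sigma^{-N-n-2},\qquad\|\psi-\psi*\chi_\sigma\|_{C^2}\le C_k\sigma^k.$$

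With $\sigma=\eta^{1/(N+n+2)}$ and a large $k$, $\|\psi\|_{C^2}=O(\eta^{N-1})$. Applying this with $N+1$ in place of $N$ proves (3.6).

For $t\le1$ the interval is $0\le s\le1$, and $t$ enters (A.2) only through the field $ta$. The joint moments of the $Z_j$, which determine the $P_j$, are then smooth in $t\in[0,1]$. At $t=0$ they are those of the system with $a=0$. This was used in Chapter IV.

*Proof of (3.7).* Since $Z_1$ is at most quadratic in $W$, the term $j=1$ of (A.6) is $\eta\hat\gamma$ times an odd polynomial of degree at most three. As (A.5) holds in every $L^q$, its coefficients are the leading terms of the mean and of the third cumulant of $Z$. This gives (3.7), provided that $u,K$ are the coefficients in

$$\langle X\rangle=x_\ell+\varepsilon u+o(\varepsilon),\qquad\langle Y^iY^jY^k\rangle=\varepsilon^2K^{ijk}+o(\varepsilon^2),\qquad Y:=X-\langle X\rangle.$$

To identify these, use Ito's formula:

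$$\frac d{dt}\langle X^i\rangle=\langle a^i+\varepsilon c^i\rangle,\qquad\frac d{dt}\langle Y^iY^jY^k\rangle=\sum_{\rm cyc}\big[{\rm cov}(a^i+\varepsilon c^i,\,Y^jY^k)+\varepsilon\langle Y^iD^{jk}\rangle\big].$$

Expand the coefficients about $\langle X\rangle$. By (A.5), uniformly in time, $\langle Y^jY^k\rangle=\varepsilon Q^{jk}+o(\varepsilon)$, the fifth absolute moments of $Y$ are $O(\varepsilon^{5/2})$, and

$${\rm cov}(Y^lY^m,Y^jY^k)=\varepsilon^2(Q^{lj}Q^{mk}+Q^{lk}Q^{mj})+o(\varepsilon^2).$$

The order $\varepsilon$ of the first equation is then (2.4), and the order $\varepsilon^2$ of the second is (2.5).
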